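\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcl}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp rigidity for the Lane-Emden system]{Sharp rigidity for the Lane-Emden system \\ on manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

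\begin{abstract}
We study positive solutions of the Lane-Emden system
\[-\Delta u + \lambda u = v^p, \qquad -\Delta v + \mu v = u^q\]
on compact $N$-dimensional manifolds with $\Ric \ge N-1$, which are closed or have strictly convex boundary with the Neumann condition. For $\lambda, \mu \ge \frac{N(N-1)}{4}$ and arbitrary $p,q > 0$, we prove that all solutions on all such manifolds are constant if and only if
\[pq \le \Big(1+\frac{N}{\lambda}\Big)\Big(1+\frac{N}{\mu}\Big).\]
The same threshold is obtained for smaller $\lambda$ and $\mu$ in explicit ranges of exponents that reach the Yamabe equation. This extends the theorem of Bidaut-V\'eron and V\'eron from one equation to the system. It follows from a rigidity theorem for general semilinear systems, which need not be variational or cooperative. The proof replaces the integrated Bochner formula by a two-point maximum principle, which plays the role of moving spheres on manifolds without symmetry. As an application, we find sharp $L^r$-Sobolev inequalities of every even order.
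\end{abstract}

\subjclass[2020]{Primary: 35J47, 58J05, Secondary: 35B50, 35B53, 46E35, 53C21}
\keywords{Lane-Emden system, Ricci curvature, rigidity, two-point maximum principle, moving spheres, sharp Sobolev inequalities}
\maketitle

\section{Introduction}
Let $(M,g)$ be a compact Riemannian manifold of dimension $N \ge 2$ with $\Ric \ge (N-1)g$. The subject of this paper is the Lane-Emden system
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta u + \lambda u = v^p &\text{in } M,\\
-\Delta v + \mu v = u^q &\text{in } M,\\
u,\, v > 0 &\text{in } M,\\
\pa_{\nu} u = \pa_{\nu} v = 0 &\text{on } \pa M,
\end{cases}
\end{equation}
where $p, q, \lambda, \mu > 0$ and $\pa M$ may be empty. For $\lambda = \mu$, it is the Euler-Lagrange system for the norm of the resolvent $(\lambda-\Delta)^{-1}: L^{(p+1)/p}(M) \to L^{q+1}(M)$. If in addition $p=q$, then $u=v$, and we recover the equation
\begin{equation}\label{eq:scalar}
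-\Delta u + \lambda u = u^p, \quad u > 0 \quad \text{in } M.
\end{equation}

When $pq \ne 1$, system \eqref{eq:LE} has exactly one constant solution, and we ask whether there is any other. The linearization at the constant solution has a kernel precisely when $pq = (1+\frac{\kappa}{\lambda})(1+\frac{\kappa}{\mu})$ for an eigenvalue $\kappa$ of $-\Delta$. By the Lichnerowicz bound, nonzero eigenvalues are at least $N$. The natural candidate for a uniqueness condition is therefore
\begin{equation}\label{eq:stab}
pq \le \Big(1+\frac{N}{\lambda}\Big)\Big(1+\frac{N}{\mu}\Big).
\end{equation}

\subsection{History and motivations of the problem}
For \eqref{eq:scalar}, condition \eqref{eq:stab} reads $(p-1)\lambda \le N$. Building on Obata \cite{O} and Gidas and Spruck \cite{GS}, Bidaut-V\'eron and V\'eron \cite{BV} proved that it forces $u$ to be constant on a closed manifold whenever $1 < p \le \frac{N+2}{N-2}$. The only exception is the Yamabe equation on the round sphere $\Sph^N$. Their theorem gives the sharp Sobolev inequalities on these manifolds; see also Beckner \cite{Be} for the sphere. It was refined in \cite{LV, DEL}, and manifolds with convex boundary were treated in \cite{I}.

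A second approach is available on $\Sph^N$. By the moving plane method, Brezis and Li \cite{BL} showed that positive solutions of $-\Delta u = f(u)$ are constant if
\[t \mapsto t^{-\frac{N+2}{N-2}} \Big(f(t) + \frac{N(N-2)}{4}\, t\Big) \quad \text{is decreasing}.\]
For \eqref{eq:scalar}, this requires $\lambda \le \frac{N(N-2)}{4}$, and so it misses the sharp threshold when $p$ is subcritical. A result of the same type under a curvature-dimension condition was obtained by Dupaigne, Gentil and Simonov \cite{DGS}.

\medskip
On general manifolds, all these proofs integrate the Bochner formula against a suitable power of the solution. For \eqref{eq:LE} with $p \ne q$, that computation produces terms containing $\nabla u \cdot \nabla v$, with different weights and without a sign. Reflection methods cope well with systems. In $\R^N$, they gave the Liouville theorems of de Figueiredo and Felmer \cite{dFF}, Reichel and Zou \cite{RZ}, and Busca and Man\'asevich \cite{BM}. The last one covers the subcritical pairs with $pq > 1$ and $\alpha, \beta \ge \frac{N-2}{2}$, where
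\begin{equation}\label{eq:albe}
\alpha = \frac{2(p+1)}{pq-1} \quad \text{and} \quad \beta = \frac{2(q+1)}{pq-1}.
\end{equation}
However, a manifold with a lower Ricci bound has in general no reflections.

The Euclidean theory has recently been completed by the proof of the Lane-Emden conjecture \cite{OA} and the classification of positive solutions on the critical hyperbola \cite{GHPY}. Through rescaling arguments, results of this kind give a priori bounds and blow-up profiles for \eqref{eq:LE}, but they do not locate the onset of non-uniqueness. To our knowledge, the sharp threshold for $p \ne q$ has not been determined before, even on $\Sph^N$.

We will show that the method of moving spheres can be rewritten as a statement on a modulus of continuity, and that in this form it needs only the Ricci bound. It then applies to systems and reaches \eqref{eq:stab}.

\subsection{Main theorems}
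We work with the following class of manifolds. Solutions are understood to be of class $C^2(M)$.
\begin{assum}\label{assum:M}
The manifold $(M,g)$ is smooth, compact and connected, has dimension $N \ge 2$, and satisfies $\Ric \ge (N-1)g$. Its boundary is either empty or strictly convex, meaning that the second fundamental form is positive definite.
\end{assum}

Given $N$, we call $(p,q,\lambda,\mu)$ \emph{rigid} if \eqref{eq:LE} has only constant solutions on every manifold satisfying Assumption \ref{assum:M}. For $N \ge 3$, the quadruple
\begin{equation}\label{eq:conf}
p = q = \frac{N+2}{N-2}, \quad \lambda = \mu = \frac{N(N-2)}{4}
\end{equation}
is not rigid, because of the conformal maps of $\Sph^N$. Our first theorem concerns the others.
\begin{thm}\label{thm:LE}
Let $p,q,\lambda,\mu > 0$, and suppose that \eqref{eq:conf} does not hold.

\medskip \noindent \textnormal{(1)} Assume that $\lambda, \mu \ge \frac{N(N-1)}{4}$. Then $(p,q,\lambda,\mu)$ is rigid if and only if \eqref{eq:stab} holds.

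\medskip \noindent \textnormal{(2)} Assume that $\lambda = \mu$, $p \ge q$, and
\begin{equation}\label{eq:range}
\Big(N-1-\frac{q}{p}\Big)\big(\sqrt{pq}-1\big) \le 4.
\end{equation}
Then $(p,q,\lambda,\lambda)$ is rigid if and only if \eqref{eq:stab} holds, that is, $(\sqrt{pq}-1)\lambda \le N$.

\medskip \noindent \textnormal{(3)} Assume that $pq > 1$ and $\alpha, \beta \ge \frac{N-2}{2}$. Then $(p,q,\lambda,\mu)$ is rigid whenever $\lambda \le \frac{N\alpha}{2}$ and $\mu \le \frac{N\beta}{2}$. This statement becomes false if either of these two bounds is increased.
\end{thm}

It is deduced from a theorem on the general system
\begin{equation}\label{eq:sys}
-\Delta u_i = f_i(u_1,\ldots,u_m), \quad u_i > 0 \quad \text{in } M, \qquad \pa_{\nu} u_i = 0 \quad \text{on } \pa M \qquad (i = 1,\ldots,m).
\end{equation}
\begin{assum}\label{assum:f}
The functions $f_i: (0,\infty)^m \to \R$ are locally Lipschitz. There are numbers
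\begin{equation}\label{eq:adm}
\ga_i > 0 \quad \text{and} \quad k_i \ge 1 \quad \text{with} \quad \ga_i \ge (N-1)k_i - \frac{1}{k_i} \qquad (i=1,\ldots,m)
\end{equation}
such that each function $B_i(a) := \frac{f_i(a)}{a_i} + \frac{N\ga_i}{4k_i}$ satisfies
\begin{equation}\label{eq:H}
B_i(b) \le t^{4k_i} B_i(a)
\end{equation}
for all $t > 1$ and $a,b \in (0,\infty)^m$ with $b_i = t^{\ga_i}a_i$ and $t^{-\ga_j} \le b_j/a_j \le t^{\ga_j}$ for $j \ne i$.
\end{assum}

\begin{thm}\label{thm:sys}
Suppose that Assumptions \ref{assum:M} and \ref{assum:f} hold and that \eqref{eq:sys} has a nonconstant solution $u = (u_1,\ldots,u_m)$. Then $(M,g)$ is the round unit sphere. Moreover, there exist antipodal points $x_0, y_0$ and a number $t > 1$ with the following properties.

\medskip \noindent \textnormal{(1)} We have $t^{-\ga_j} \le u_j(y_0)/u_j(x_0) \le t^{\ga_j}$ for all $j$, and $I := \{i : u_i(y_0) = t^{\ga_i}u_i(x_0)\}$ is nonempty.

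\medskip \noindent \textnormal{(2)} For every $i \in I$, we have $k_i = 1$, $\ga_i = N-2$, and $B_i(u(y_0)) = t^4 B_i(u(x_0))$.
\end{thm}

The simplest case is a version for systems of the theorems in \cite{O, BV, BL}.
\begin{cor}\label{cor:BL}
Suppose that Assumption \ref{assum:M} holds, $p > 1$, and $(N-2)p \le N+2$. Assume that each $f_i$ is locally Lipschitz and nondecreasing in $a_j$ for $j \ne i$, and that
\begin{equation}\label{eq:BL}
t \mapsto t^{-p}\Big(f_i(ta) + \frac{N}{p-1}\, ta_i\Big) \quad \text{is nonincreasing on } (0,\infty) \text{ for every } a \in (0,\infty)^m.
\end{equation}
If \eqref{eq:sys} has a nonconstant solution, then $M = \Sph^N$, $N \ge 3$, $p = \frac{N+2}{N-2}$, and one of the maps in \eqref{eq:BL} fails to be strictly decreasing.
\end{cor}

Finally, we obtain sharp Sobolev inequalities of even order. Norms are taken with respect to the normalized volume measure.
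\begin{thm}\label{thm:ineq}
Suppose that Assumption \ref{assum:M} holds and $\pa M = \emptyset$. Let $\lambda_1, \ldots, \lambda_l \ge \frac{N(N-1)}{4}$ and $1 < r < s < \infty$. If
\begin{equation}\label{eq:rs}
\frac{s-1}{r-1} \le \prod_{j=1}^l \Big(1+\frac{N}{\lambda_j}\Big)^2,
\end{equation}
then
\begin{equation}\label{eq:ineq}
\|u\|_{L^s(M)} \le \bigg\|\prod_{j=1}^l \Big(1-\frac{\Delta}{\lambda_j}\Big) u\bigg\|_{L^r(M)} \quad \text{for all } u \in W^{2l,r}(M),
\end{equation}
with equality only for constants. On $\Sph^N$, condition \eqref{eq:rs} is also necessary for \eqref{eq:ineq}.
\end{thm}

\begin{remark}
We comment on the scope of these results and on the origin of the method.

\medskip \noindent (1) Theorem \ref{thm:LE} does not classify all rigid quadruples. Outside the stated ranges, we prove only that \eqref{eq:stab} is necessary, and it is not sufficient in general. By \eqref{eq:conf}, the number $\frac{N(N-1)}{4}$ cannot be lowered to $\frac{N(N-2)}{4}$ without admitting an exception. Proposition \ref{prop:fail} gives, for $N \ge 5$, non-rigid quadruples that lie strictly below the critical hyperbola and satisfy \eqref{eq:stab} strictly.

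\medskip \noindent (2) For $p=q$, Theorem \ref{thm:LE} (2) is the theorem of \cite{BV, I} in its whole range. For one equation, then, our contribution is a new proof, by the maximum principle.

\medskip \noindent (3) Let $pq > 1$ and $\alpha,\beta \ge \frac{N-2}{2}$, and exclude $p=q=\frac{N+2}{N-2}$. Consider a positive solution of $-\Delta U = V^p$, $-\Delta V = U^q$ that is homogeneous of degrees $(-\alpha,-\beta)$, either in $\R^{N+1} \setminus \{0\}$ or, with the Neumann condition, in the cone over a smooth strictly convex domain of $\Sph^N$. Its angular part solves \eqref{eq:LE} with $\lambda = \alpha(N-1-\alpha) \le \frac{N\alpha}{2}$ and $\mu = \beta(N-1-\beta) \le \frac{N\beta}{2}$, and integration gives $\lambda, \mu > 0$. By Theorem \ref{thm:LE} (3), the solution is radial.

\medskip \noindent (4) For $l=1$, $r \le 2 \le s$, and $s, \frac{r}{r-1} \le \frac{2N}{N-2}$, one can also get \eqref{eq:ineq} from \cite{BV} by factoring through $L^2(M)$. That argument is unavailable when $r > 2$ or $s < 2$. Taking $\lambda_j = l/t$ and letting $l \to \infty$, one recovers the sharp hypercontractivity of $e^{t\Delta}$ proved in \cite{MW, Ro}.

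\medskip \noindent (5) Comparing two points by reflection along a minimizing geodesic goes back to Kendall \cite{Ke}. It was used for eigenvalue and gradient bounds by Chen and Wang \cite{CW}, Andrews and Clutterbuck \cite{AC}, and Andrews and Xiong \cite{AX}. We move the two points at different speeds, a device known from Kennington's concavity principle \cite{Kn}. Our modulus is chosen so that, on $\Sph^N$ with $\ga_i = N-2$, it expresses the comparison of $u_i$ with its Kelvin transforms, as in the method of moving spheres \cite{LZ}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:pre} contains the two-point inequality and the computation for the modulus. In Section \ref{sec:mod}, we study the optimal modulus of a solution and prove Theorem \ref{thm:sys} and Corollary \ref{cor:BL}. Theorem \ref{thm:LE} is proved in Section \ref{sec:LE}, and Theorem \ref{thm:ineq} in Section \ref{sec:ineq}.

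\subsection{Notations}
The following conventions are in force.

\medskip \noindent - The distance on $M$ is $d$, and $\rho(x,y) := \sin \frac{d(x,y)}{2}$. Values of $\rho$ are denoted by $z \in [0,1]$.

\medskip \noindent - The symbol $\nu$ stands for the exterior unit normal of $\pa M$.

\medskip \noindent - On a closed manifold, $R_{\lambda} := \lambda(\lambda-\Delta)^{-1}$, so that $R_{\lambda}1 = 1$.

\medskip \noindent - The letters $c$ and $C$ denote positive constants whose values may change.

\section{Preliminary results}\label{sec:pre}
Assumption \ref{assum:M} holds throughout this section and the next.

\subsection{Geodesics and diameter}
Any two points of $M$ are joined by a minimizing geodesic. By strict convexity, it can meet $\pa M$ only at its endpoints, and it does so transversally.
\begin{lemma}\label{lemma:diam}
The diameter of $M$ is at most $\pi$, and it equals $\pi$ only if $(M,g)$ is the round unit sphere.
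\end{lemma}
\begin{proof}
The bound follows from Myers' argument. For $\pa M = \emptyset$, the second assertion is Cheng's theorem \cite{Ch}. Suppose that $\pa M \ne \emptyset$ and $d(x,y) = \pi$. Let $e = d(x,\cdot)+d(y,\cdot)-\pi \ge 0$, and let $M'$ be the connected set obtained by removing $\pa M$, $x$ and $y$ from $M$. Near a zero of $e$ in $M'$, the Laplacian comparison theorem gives
\[\Delta e \le (N-1)\big[\cot d(x,\cdot) + \cot d(y,\cdot)\big] \le 0\]
in the barrier sense. As $e$ vanishes on a geodesic from $x$ to $y$, Calabi's strong maximum principle \cite{Ca} shows that $e = 0$ in $M'$, hence in $M$. Thus a point of $\pa M \setminus \{x,y\}$ lies inside a minimizing geodesic, which is impossible.
\end{proof}

\subsection{A two-point inequality}
The next lemma is the form in which we use the curvature.
\begin{lemma}\label{lemma:two}
Let $w \in C^2(M)$ with $\pa_{\nu}w = 0$ on $\pa M$, and let $\Phi \in C^2([0,1])$ with $\Phi' > 0$. Suppose that
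\begin{equation}\label{eq:max}
(x,y) \mapsto w(y)-w(x)-\Phi(\rho(x,y))
\end{equation}
attains its maximum over $M \times M$ at $(x_0,y_0)$, and that $z := \rho(x_0,y_0) > 0$. Then
\begin{equation}\label{eq:first}
|\nabla w(x_0)|^2 = |\nabla w(y_0)|^2 = \tfrac14 (1-z^2)\Phi'(z)^2,
\end{equation}
and for every $\theta \in \R$,
\begin{multline}\label{eq:second}
e^{-2\theta}\Delta w(y_0) - e^{2\theta}\Delta w(x_0) \\
\le \cosh^2\theta \left[(1-z^2)\Phi''(z) - Nz\Phi'(z)\right] + (N-1)\sinh^2\theta\, \frac{1-z^2}{z}\, \Phi'(z).
\end{multline}
\end{lemma}
\begin{proof}
Write $D = d(x_0,y_0)$, $a = e^{\theta}$, $b = e^{-\theta}$, and $\varphi(\xi) = \Phi(\sin\frac{\xi}{2})$. Then $\varphi$ is increasing on $[0,\pi]$, and
\begin{equation}\label{eq:vphi}
\varphi'(D) = \tfrac12\sqrt{1-z^2}\,\Phi'(z), \qquad \varphi''(D) = \tfrac14\left[(1-z^2)\Phi''(z) - z\Phi'(z)\right].
\end{equation}

\medskip \noindent \textbf{Case 1: $D < \pi$.}
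Let $c:[0,D] \to M$ be a unit speed minimizing geodesic from $x_0$ to $y_0$. If $c_t$ is a smooth variation of $c$ in $M$ with length $\ell(t)$, then $d(c_t(0),c_t(D)) \le \ell(t) < \pi$ for small $t$. Hence
\begin{equation}\label{eq:var}
t \mapsto w(c_t(D)) - w(c_t(0)) - \varphi(\ell(t))
\end{equation}
has a local maximum at $t=0$. This holds even if $y_0$ lies in the cut locus of $x_0$.

Suppose that $y_0 \in \pa M$. We move $c$ by the forward flow of a vector field that is supported near $y_0$, is a nonnegative multiple of $-\nu$ on $\pa M$, and equals $-\nu$ at $y_0$. The right derivative of \eqref{eq:var} at $0$ is then $\varphi'(D)\langle \nu, c'(D)\rangle > 0$, a contradiction. In the same way, $x_0 \notin \pa M$.

Thus $c$ lies in the interior of $M$, and we may take $c_t = \exp_c(tJ)$ for any smooth vector field $J$ along $c$. The first variation formula yields $\nabla w(x_0) = \varphi'(D)c'(0)$ and $\nabla w(y_0) = \varphi'(D)c'(D)$. This proves \eqref{eq:first}.

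Let $E_1, \ldots, E_{N-1}, E_N = c'$ be a parallel orthonormal frame along $c$. For $J(\xi) = (a-\frac{a+b}{D}\xi)E_N$, we have $\ell(t) = D-(a+b)t$. Since the endpoints of $c_t$ move along geodesics, we obtain
\begin{equation}\label{eq:long}
b^2\, \nabla^2 w(y_0)(E_N,E_N) - a^2\, \nabla^2 w(x_0)(E_N,E_N) \le 4\cosh^2\theta\; \varphi''(D).
\end{equation}
Next, let $j$ solve $j''+j = 0$ with $j(0) = a$ and $j(D) = b$, and take $J = jE_i$ for $i = 1,\ldots,N-1$. The corresponding lengths satisfy $\ell_i'(0) = 0$. By the second variation formula,
\begin{align*}
\sum_{i=1}^{N-1} \ell_i''(0) &= \int_0^D \left[(N-1)(j')^2 - \Ric(c',c')j^2\right] \le (N-1)\int_0^D \left[(j')^2-j^2\right] \\
&= (N-1)\,\frac{(a^2+b^2)\cos D - 2ab}{\sin D} = 2(N-1)\,\frac{(1-z^2)\sinh^2\theta - z^2\cosh^2\theta}{z\sqrt{1-z^2}}.
\end{align*}
Therefore, by \eqref{eq:vphi},
\[\sum_{i=1}^{N-1}\left[b^2\, \nabla^2 w(y_0)(E_i,E_i) - a^2\, \nabla^2 w(x_0)(E_i,E_i)\right] \le (N-1)\Big[\frac{1-z^2}{z}\sinh^2\theta - z\cosh^2\theta\Big]\Phi'(z).\]
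Adding \eqref{eq:long}, we arrive at \eqref{eq:second}.

\medskip \noindent \textbf{Case 2: $D = \pi$.}
By Lemma \ref{lemma:diam}, $M = \Sph^N$ and $y_0 = -x_0$. Given a unit vector $E \perp x_0$, set
\[x_t = \cos(at)\,x_0 + \sin(at)\,E \quad \text{and} \quad y_t = -\cos(bt)\,x_0 + \sin(bt)\,E.\]
Then $\rho(x_t,y_t) = \cos(t\cosh\theta)$ for small $t$. Differentiating \eqref{eq:max} along this path gives $b\,\nabla w(y_0)\cdot E = a\,\nabla w(x_0)\cdot E$ for every $\theta$, so both gradients vanish. Differentiating twice gives
\[b^2\, \nabla^2 w(y_0)(E,E) - a^2\, \nabla^2 w(x_0)(E,E) \le -\cosh^2\theta\; \Phi'(1).\]
Summation over an orthonormal basis of $x_0^{\perp}$ yields \eqref{eq:second} with $z=1$.
\end{proof}

\subsection{The modulus of continuity}
For $\sigma \ge 0$, we set
\[\omega_{\sigma}(z) = \arsinh(\sigma z) \quad \text{for } z \in [0,1].\]
In this subsection, we fix $\sigma > 0$ and a pair $(\ga,k)$ as in \eqref{eq:adm}. We write
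\[\omega = \omega_{\sigma}, \quad h = \tanh\omega, \quad T = \tanh(k\omega),\]
and for $\Phi \in C^2([0,1])$ and $z \in (0,1]$, we define
\begin{equation}\label{eq:P}
\mcp[\Phi] = Nz\Phi' - \frac{N\ga}{k}\,T + (1-z^2)\Big[T(\Phi')^2 - \Phi'' - \frac{N-1}{z}\,T^2\Phi'\Big].
\end{equation}
\begin{cor}\label{cor:two}
In the situation of Lemma \ref{lemma:two}, assume that $-\Delta w = |\nabla w|^2 + B - \frac{N\ga}{4k}$ for a function $B$ on $M$. Then, with $\theta = k\omega(z)$,
\begin{equation}\label{eq:key}
\cosh^2\theta\; \mcp[\Phi](z) \le e^{-2\theta}B(y_0) - e^{2\theta}B(x_0).
\end{equation}
\end{cor}
\begin{proof}
Since $e^{2\theta}-e^{-2\theta} = 4T\cosh^2\theta$, it follows from \eqref{eq:first} that the left-hand side of \eqref{eq:second} equals
\[T\cosh^2\theta\, \Big[(1-z^2)\Phi'(z)^2 - \frac{N\ga}{k}\Big] + e^{2\theta}B(x_0) - e^{-2\theta}B(y_0).\]
Rearranging \eqref{eq:second}, we get \eqref{eq:key}.
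\end{proof}

\begin{lemma}\label{lemma:barrier}
We have $\mcp[\ga\omega] \ge 0$ on $(0,1]$. In addition, the following hold.

\medskip \noindent \textnormal{(1)} If $k > 1$, then $\mcp[\ga\omega](1) > 0$.

\medskip \noindent \textnormal{(2)} If $k=1$ and $\ga > N-2$, then $\mcp[\ga\omega](z) \ge cz(1-z^2)$ on $(0,1]$.

\medskip \noindent \textnormal{(3)} There is a continuous function $\zeta$ with $|\zeta(z)| \le Cz$ such that, for all $\chi \in C^2([0,1])$ and $\e > 0$,
\begin{equation}\label{eq:L}
\mcp[\ga\omega-\e\chi] \ge \mcp[\ga\omega] + \e\,\mcl\chi, \quad \text{where } \mcl\chi := (1-z^2)(\chi''-\zeta\chi') - Nz\chi'.
\end{equation}
\end{lemma}
\begin{proof}
We have $\omega' = h/z$ and $\omega'' = -h^3/z^2$. With $\tau = T/h$, it follows that
\begin{equation}\label{eq:Pom}
\mcp[\ga\omega] = N\ga\Big(h-\frac{T}{k}\Big) + \ga\,\frac{1-z^2}{z^2}\,h^2T\,\Big[\ga + \frac{1}{\tau} - (N-1)\tau\Big].
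\end{equation}
The strict concavity of $\tanh$ on $[0,\infty)$ gives $0 < \tau \le k$, and $\tau < k$ if $k > 1$. So the first term is nonnegative, and it is positive if $k>1$. The last bracket is decreasing in $\tau$, and hence nonnegative by \eqref{eq:adm}. This proves the first assertion and (1).

If $k=1$, then \eqref{eq:Pom} becomes $\ga(\ga-N+2)(1-z^2)h^3/z^2$. Since $h = \sigma z(1+\sigma^2z^2)^{-1/2} \ge cz$, we get (2).

Finally, set $\zeta = 2\ga T\omega' - (N-1)T^2/z$. The bounds $T \le k\sigma z$ and $0 < \omega' \le \sigma$ give $|\zeta| \le Cz$. The difference of the two sides of \eqref{eq:L} is $\e^2(1-z^2)T(\chi')^2 \ge 0$.
\end{proof}

\section{The optimal modulus of a solution}\label{sec:mod}
In this section, Assumption \ref{assum:f} holds and $u$ is a nonconstant solution of \eqref{eq:sys}. The functions $w_i = \log u_i$ satisfy the Neumann condition and
\begin{equation}\label{eq:w}
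-\Delta w_i = |\nabla w_i|^2 + B_i(u) - \frac{N\ga_i}{4k_i} \quad \text{in } M.
\end{equation}

\subsection{Definition and a comparison lemma}
Consider the inequalities
\begin{equation}\label{eq:mod}
w_i(y)-w_i(x) \le \ga_i\, \omega_{\sigma}(\rho(x,y)) \quad \text{for all } x,y \in M \text{ and } i = 1,\ldots,m.
\end{equation}
They hold for large $\sigma$, because each $w_i$ is Lipschitz, $d \le \pi\rho$, and $\omega_{\sigma}(z) \ge z\arsinh\sigma$ by concavity. From now on, $\sigma$ is the least nonnegative number for which \eqref{eq:mod} holds. It is positive, since $u$ is not constant. We put $\omega = \omega_{\sigma}$ and
\[Z_i(x,y) = \ga_i\,\omega(\rho(x,y)) - w_i(y) + w_i(x) \ge 0.\]
Let $\mcp_i$ and $\mcl_i$ be the operators in \eqref{eq:P} and \eqref{eq:L} for this $\sigma$ and $(\ga,k) = (\ga_i,k_i)$.

\begin{lemma}\label{lemma:slack}
There is a number $L > 0$ such that, for all $i$ and all $x \ne y$,
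\[e^{-2\theta}B_i(u(y)) - e^{2\theta}B_i(u(x)) \le L\,Z_i(x,y), \quad \text{where } \theta = k_i\,\omega(\rho(x,y)).\]
\end{lemma}
\begin{proof}
Let $t = e^{\omega(\rho(x,y))} > 1$ and $a = u(x)$. Define $b$ by $b_j = u_j(y)$ for $j \ne i$ and
\[b_i = t^{\ga_i}a_i = e^{Z_i(x,y)}u_i(y).\]
Applying \eqref{eq:mod} to $(x,y)$ and to $(y,x)$, we see that $t^{-\ga_j} \le b_j/a_j \le t^{\ga_j}$. Hence \eqref{eq:H} gives $B_i(b) \le e^{4\theta}B_i(u(x))$. The points $b$ and $u(y)$ stay in a fixed compact subset of $(0,\infty)^m$, and $|b-u(y)| \le CZ_i(x,y)$. So $B_i(u(y)) \le B_i(b) + LZ_i(x,y)$ for a suitable $L$. It remains to multiply by $e^{-2\theta} \le 1$.
\end{proof}

\begin{lemma}\label{lemma:comp}
Let $\chi \in C^2([0,1])$ with $\chi(0)=0$, and let $\e > 0$ be so small that $\e\chi' < \ga_i\omega'$ on $[0,1]$. If $Z_i - \e\chi(\rho)$ attains a negative minimum over $M \times M$ at $(x_0,y_0)$, then $z = \rho(x_0,y_0)$ is positive and
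\begin{equation}\label{eq:comp}
\mcp_i[\ga_i\omega](z) + \e\,(\mcl_i\chi - L\chi)(z) < 0.
\end{equation}
\end{lemma}
\begin{proof}
The function $Z_i-\e\chi(\rho)$ vanishes on the diagonal, so $z > 0$. By \eqref{eq:w}, Corollary \ref{cor:two} applies with $\Phi = \ga_i\omega-\e\chi$. Combining it with \eqref{eq:L}, Lemma \ref{lemma:slack}, and $\cosh\theta \ge 1$, we find
\[\mcp_i[\ga_i\omega](z) + \e\,\mcl_i\chi(z) \le L\,Z_i(x_0,y_0) < L\e\chi(z). \qedhere\]
\end{proof}

\subsection{Contact at distance $\pi$}
We first show that the optimality of $\sigma$ forces equality in \eqref{eq:mod} at a pair of distance $\pi$.
\begin{prop}\label{prop:contact}
There exist an index $i$ and points $x_0,y_0 \in M$ such that $d(x_0,y_0) = \pi$ and $Z_i(x_0,y_0)=0$.
\end{prop}
\begin{proof}
Suppose otherwise. By compactness, there are $z_1 \in (0,1)$ and $\delta > 0$ such that, for every $i$, we have $Z_i \ge \delta$ on the (possibly empty) set $\{\rho \ge z_1\}$. Let $\chi(z) = e^{Kz}-1$. For $K \ge 1$ large,
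\[\mcl_i\chi - L\chi \ge e^{Kz}\left[(1-z_1^2)K^2 - CK - L\right] > 0 \quad \text{on } (0,z_1].\]
Take $\e$ as in Lemma \ref{lemma:comp} with $\e\chi(1) < \delta$. A negative minimum of $Z_i-\e\chi(\rho)$ could only occur where $\rho < z_1$. There \eqref{eq:comp} is impossible, since $\mcp_i[\ga_i\omega] \ge 0$. Consequently,
\[Z_i \ge \e\chi(\rho) \ge \e\rho \quad \text{on } M \times M \text{ for all } i.\]
On the other hand, $\omega_{\sigma}(z)-\omega_{\sigma'}(z) \le (\sigma-\sigma')z$ for $0 \le \sigma' \le \sigma$. So \eqref{eq:mod} remains true for some $\sigma' < \sigma$, against the choice of $\sigma$.
\end{proof}

\begin{prop}\label{prop:equal}
If $d(x_0,y_0)=\pi$ and $Z_i(x_0,y_0)=0$, then
\[k_i = 1, \quad \ga_i = N-2, \quad \text{and} \quad B_i(u(y_0)) = e^{4\omega(1)}B_i(u(x_0)).\]
\end{prop}
\begin{proof}
The pair $(x_0,y_0)$ minimizes $Z_i$. With $\theta = k_i\omega(1)$, Lemma \ref{lemma:barrier}, Corollary \ref{cor:two}, and Lemma \ref{lemma:slack} give
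\[0 \le \cosh^2\theta\;\mcp_i[\ga_i\omega](1) \le e^{-2\theta}B_i(u(y_0)) - e^{2\theta}B_i(u(x_0)) \le 0.\]
Thus $k_i=1$ by Lemma \ref{lemma:barrier} (1), and the identity for $B_i$ follows.

By \eqref{eq:adm}, it remains to exclude $\ga_i > N-2$. Assume this inequality, and set
\[\chi(z) = z + Kz(1-z^2), \quad \text{where } N(2K-1) > L.\]
We have $(\mcl_i\chi - L\chi)(1) = N(2K-1)-L > 0$, so $\mcl_i\chi-L\chi > 0$ on $[z_2,1]$ for some $z_2 \in (0,1)$. On $(0,z_2]$, the identity $\chi'' = -6Kz$ and Lemma \ref{lemma:barrier} (2)--(3) show that
\[|\mcl_i\chi-L\chi| \le Cz \quad \text{and} \quad \mcp_i[\ga_i\omega] \ge c(1-z_2^2)z.\]
Hence, for small $\e > 0$, inequality \eqref{eq:comp} fails at every $z \in (0,1]$. Lemma \ref{lemma:comp} then yields $Z_i \ge \e\chi(\rho)$. In particular $Z_i(x_0,y_0) \ge \e$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sys} and Corollary \ref{cor:BL}}
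Both results now follow quickly.
\begin{proof}[Proof of Theorem \ref{thm:sys}]
Let $x_0,y_0$ be the points in Proposition \ref{prop:contact}. By Lemma \ref{lemma:diam}, $M$ is the round unit sphere and the points are antipodal. Put $t = e^{\omega(1)}$. Then $I$ is the set of indices with $Z_i(x_0,y_0)=0$. Assertion (1) follows from \eqref{eq:mod} and Proposition \ref{prop:contact}, and assertion (2) is Proposition \ref{prop:equal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BL}]
Take $k_i=1$ and $\ga_i = \ga := \frac{4}{p-1} \ge N-2$. For $t,a,b$ as in Assumption \ref{assum:f}, the monotonicity of $f_i$ in the other variables and \eqref{eq:BL} give
\[B_i(b) \le B_i(t^{\ga}a) \le t^{\ga(p-1)}B_i(a) = t^4B_i(a).\]
The second inequality is strict if the maps in \eqref{eq:BL} are strictly decreasing. We conclude by Theorem \ref{thm:sys}.
\end{proof}

\section{Determining the rigidity threshold}\label{sec:LE}
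\subsection{A sufficient condition}
For \eqref{eq:LE}, Assumption \ref{assum:f} reduces to four numerical inequalities.
\begin{lemma}\label{lemma:suff}
Suppose that $(\ga_1,k_1)$ and $(\ga_2,k_2)$ satisfy \eqref{eq:adm} and
\begin{equation}\label{eq:suff}
p\ga_2 \le \ga_1+4k_1, \quad q\ga_1 \le \ga_2+4k_2, \quad \lambda \le \frac{N\ga_1}{4k_1}, \quad \mu \le \frac{N\ga_2}{4k_2}.
\end{equation}
If \eqref{eq:LE} has a nonconstant solution on a manifold satisfying Assumption \ref{assum:M}, then $M = \Sph^N$ and \eqref{eq:conf} holds.
\end{lemma}
\begin{proof}
With $(u_1,u_2) = (u,v)$, we have
\[B_1(a) = \frac{a_2^p}{a_1} + \delta_1, \quad \text{where } \delta_1 := \frac{N\ga_1}{4k_1}-\lambda \ge 0.\]
If $t > 1$, $b_1 = t^{\ga_1}a_1$ and $b_2 \le t^{\ga_2}a_2$, then
\[B_1(b) \le t^{p\ga_2-\ga_1}\,\frac{a_2^p}{a_1} + \delta_1 \le t^{4k_1}B_1(a).\]
Equality requires $b_2 = t^{\ga_2}a_2$, $p\ga_2 = \ga_1+4k_1$, and $\delta_1=0$. The same holds for $B_2$ with the indices exchanged. So Theorem \ref{thm:sys} applies, and if one index belongs to $I$, then the other does as well. It follows that $k_1=k_2=1$, $\ga_1=\ga_2=N-2$, and all inequalities in \eqref{eq:suff} are equalities. This is \eqref{eq:conf}.
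\end{proof}

\subsection{A necessary condition}
We construct nonconstant solutions by bifurcation.
\begin{lemma}\label{lemma:nec}
If \eqref{eq:stab} fails, then \eqref{eq:LE} has a nonconstant solution on some round sphere of radius less than $1$. In particular, $(p,q,\lambda,\mu)$ is not rigid.
\end{lemma}
\begin{proof}
Here $pq > 1$. After multiplying $u$ and $v$ by suitable constants, \eqref{eq:LE} on the sphere of radius $\kappa^{-1/2}$ is equivalent to
\[\mathcal{F}(\kappa,u) := u - R_{\lambda/\kappa}\left[\left(R_{\mu/\kappa}\,u^q\right)^p\right] = 0 \quad \text{on } \Sph^N.\]
Let $X$ be the space of continuous functions on $\Sph^N$ that depend only on the coordinate $x_1$. The map $\mathcal{F}$ is smooth for $\kappa > 0$ and $u$ near $1$ in $X$, and $\mathcal{F}(\kappa,1) = 0$. The operator $D_u\mathcal{F}(\kappa,1)$ is a compact perturbation of the identity and is symmetric in $L^2(\Sph^N)$. It multiplies the zonal harmonic of degree $j$ by
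\[e_j(\kappa) = 1-\frac{pq\lambda\mu}{(\lambda+\kappa j(j+N-1))(\mu+\kappa j(j+N-1))}.\]
As \eqref{eq:stab} fails, $e_1(1) < 0$, and so $e_1(\kappa_0)=0$ for some $\kappa_0 > 1$. Moreover, $e_j(\kappa_0) \ne 0$ for $j \ne 1$, and $e_1'(\kappa_0) > 0$. Thus the kernel of $D_u\mathcal{F}(\kappa_0,1)$ is spanned by $x_1$, and its range has codimension one and does not contain $\pa_{\kappa}D_u\mathcal{F}(\kappa_0,1)x_1$. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}. It provides zeros $(\kappa_{\e}, 1+\e x_1+o(\e))$ of $\mathcal{F}$ with $\kappa_{\e} \to \kappa_0$ as $\e \to 0$. For small $\e \ne 0$, they are positive and nonconstant, and they are smooth by elliptic regularity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LE}}
The ``only if'' parts of (1) and (2) are contained in Lemma \ref{lemma:nec}. For rigidity, we choose the numbers in Lemma \ref{lemma:suff}.

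\begin{proof}[Proof of Theorem \ref{thm:LE} (1)]
Let $A_1 = 4\lambda/N$ and $A_2 = 4\mu/N$, so that $A_1, A_2 \ge N-1$. Choose $k_1,k_2 \ge 1$ with
\[\frac{k_1}{k_2} = \frac{pA_2}{A_1+4},\]
and set $\ga_i = A_ik_i$. Then \eqref{eq:adm} holds, and the first, third and fourth relations in \eqref{eq:suff} are equalities. The second one reads $pqA_1A_2 \le (A_1+4)(A_2+4)$, which is \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LE} (2)]
If $pq \le 1$, we use the preceding choice with $A_1 = A_2 = \max\{N-1,4\lambda/N\}$. If $pq > 1$, we set
\[A = \frac{4}{\sqrt{pq}-1}, \quad k_1 = \sqrt{p/q}, \quad k_2 = 1, \quad \ga_i = Ak_i.\]
By \eqref{eq:range}, $A \ge N-1-k_1^{-2} \ge N-2$, which gives \eqref{eq:adm}. Since $A+4 = A\sqrt{pq}$, the first two relations in \eqref{eq:suff} are equalities. The last two read $(\sqrt{pq}-1)\lambda \le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LE} (3)]
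Take $k_1=k_2=1$, $\ga_1 = 2\alpha$, and $\ga_2 = 2\beta$. Then \eqref{eq:adm} holds, and \eqref{eq:suff} follows from $p\beta = \alpha+2$ and $q\alpha = \beta+2$. These identities also show that \eqref{eq:stab} is an equality at $(\lambda,\mu) = (\frac{N\alpha}{2},\frac{N\beta}{2})$. By Lemma \ref{lemma:nec}, neither bound can be increased.
\end{proof}

\section{Sharp Sobolev inequalities}\label{sec:ineq}
In this section, $M$ is closed and satisfies Assumption \ref{assum:M}.

\subsection{Maximizers for the resolvent}
Given $1<r<s<\infty$, we put $p = \frac{1}{r-1}$ and $q = s-1$, so that $pq > 1$. Let $\Lambda \ge 1$ be the norm of $R_{\lambda}: L^r(M) \to L^s(M)$.
\begin{lemma}\label{lemma:max}
Assume that
\begin{equation}\label{eq:sub}
\frac{1}{p+1}+\frac{1}{q+1} > \frac{N-2}{N}, \quad \text{that is,} \quad \frac1r-\frac1s < \frac2N.
\end{equation}
If all solutions of \eqref{eq:LE} with $\mu=\lambda$ are constant, then $\Lambda=1$, and the norm is attained only by constants.
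\end{lemma}
\begin{proof}
By \eqref{eq:sub}, the operator is compact, so its norm is attained. Let $F$ be a maximizer with $\|F\|_{L^r(M)}=1$. Since $R_{\lambda}$ has a positive kernel, $F$ does not change sign, and we may assume $F \ge 0$. With $U = R_{\lambda}F$ and $V = F^{r-1}$, the Euler-Lagrange equation gives
\begin{equation}\label{eq:EL}
U = R_{\lambda}V^p \quad \text{and} \quad V = \Lambda^{-s}R_{\lambda}U^q.
\end{equation}

To prove regularity, let $\Theta(\xi) = p\,(q(\xi-\frac2N)_+-\frac2N)_+$. Suppose that $F \in L^{1/\xi}(M)$ with $0 < \xi \le \frac1r$. Applying the Calder\'on-Zygmund and Sobolev inequalities to both equations in \eqref{eq:EL}, we get $F \in L^{1/\xi'}(M)$ for every $\xi' > \Theta(\xi)$. The function $\Theta$ is convex, $\Theta(0)=0$, and $\Theta(\frac1r) < \frac1r$ by \eqref{eq:sub}. Hence $\Theta(\xi) \le \vartheta\xi$ on $[0,\frac1r]$ for some $\vartheta < 1$, and after finitely many steps we reach $\xi < \frac2N$. So $U$ and $V$ are continuous and positive, and therefore smooth.

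As $pq \ne 1$, suitable multiples of $U$ and $V$ solve \eqref{eq:LE}. By hypothesis $F$ is constant, and $\Lambda = 1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
We treat $l=1$ and then iterate.
\begin{proof}
Let $l=1$. Condition \eqref{eq:rs} is \eqref{eq:stab} with $\mu=\lambda = \lambda_1$, and it implies $\sqrt{pq} \le \frac{N+3}{N-1}$. Since $pq > 1$,
\[\frac{1}{p+1}+\frac{1}{q+1} \ge \frac{2}{1+\sqrt{pq}} \ge \frac{N-1}{N+1} > \frac{N-2}{N}.\]
Theorem \ref{thm:LE} (1) and Lemma \ref{lemma:max} now give \eqref{eq:ineq} and its equality case.

For general $l$, choose $r = r_0 < r_1 < \cdots < r_l = s$ with $\frac{r_j-1}{r_{j-1}-1} \le (1+\frac{N}{\lambda_j})^2$. Each $R_{\lambda_j}: L^{r_{j-1}}(M) \to L^{r_j}(M)$ has norm $1$, attained only by constants. The same is then true of their composition.

Finally, on $\Sph^N$ we have
\[\|1+\e x_1\|_{L^s} = 1+\frac{s-1}{2(N+1)}\,\e^2+o(\e^2),\]
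and the operator in \eqref{eq:ineq} multiplies $x_1$ by $\prod_j (1+\frac{N}{\lambda_j})$. Testing \eqref{eq:ineq} with $u = 1+\e x_1$ yields \eqref{eq:rs}.
\end{proof}

\subsection{Nonconstant solutions for small $\lambda$}
The last result shows that \eqref{eq:stab} and \eqref{eq:sub} together do not imply rigidity, in contrast with the scalar case.
\begin{prop}\label{prop:fail}
Let $N \ge 5$ and $p = \frac{2}{N-2}$. There is a constant $C_0 > 0$ such that, for all large $q$, system \eqref{eq:LE} with $\lambda = \mu = C_0\,q^{\frac2N-1}$ has a nonconstant solution, although \eqref{eq:sub} holds and \eqref{eq:stab} is strict.
\end{prop}
\begin{proof}
We have $\frac{1}{p+1} = \frac{N-2}{N}$, so \eqref{eq:sub} holds, with $r = \frac N2$ and $s = q+1$. Since $N \ge 5$, we have $\lambda\sqrt{pq} \to 0$ as $q \to \infty$, so \eqref{eq:stab} is strict for large $q$.

Fix $x_0 \in M$ and a number $\delta > 0$ below the injectivity radius. Choose a smooth nondecreasing function $\eta$ with $\eta = 0$ on $(-\infty,0]$, $\eta = s$ on $[s+1,\infty)$, and $|\eta'|+|\eta''| \le C$. Set $u = \eta(\log(\delta/d(x_0,\cdot)))$. Then $u = s$ on the ball of radius $\delta e^{-s-1}$. Also, $\Delta u$ is supported where $\delta e^{-s-1} \le d(x_0,\cdot) \le \delta$, and $|\Delta u| \le Cd(x_0,\cdot)^{-2}$ there. With constants independent of $s$, it follows that
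\[\|u\|_{L^s(M)} \ge cs, \quad \|u\|_{L^r(M)} \le C, \quad \text{and} \quad \|\Delta u\|_{L^r(M)} \le Cs^{\frac2N}.\]
Hence $\Lambda \ge c\lambda s^{1-\frac2N}$ for $\lambda \le 1$. If $C_0$ is large, then $\Lambda > 1$, and Lemma \ref{lemma:max} gives a nonconstant solution.
\end{proof}

\end{document}
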